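\documentclass[runningheads,a4paper,envcountsame,envcountsect]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\rmfamily}

\newcommand{\SLD}{\mathsf{SLD}(L)}
\newcommand{\BLRD}{\mathsf{BLRD}(L)}
\newcommand{\syn}[1]{\mathsf{syn}(#1)}
\newcommand{\rsc}[1]{\mathsf{rsc}(#1)}
\newcommand{\rev}[1]{{#1}^{\mathsf{r}}}
\newcommand{\nmu}{\mathrm{n}\mu(L)}
\newcommand{\ns}{\mathrm{ns}(L)}
\newcommand{\JSL}{\mathbf{JSL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}

\title{Nondeterministic Syntactic Complexity\\ from First Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Nondeterministic Syntactic Complexity from First Principles}
\institute{}

\begin{document}
\maketitle

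\begin{abstract}
Myers, Milius and Urbat showed that the nondeterministic syntactic
complexity of a regular language, defined by boolean representations of
its syntactic monoid, is the size of its smallest subatomic acceptor. We
give a short proof that dispenses with their theory of semilattice
automata and relies on no external result. It describes the language by
one inequality in a semilattice and reads off the acceptor. The same
description shows that every group language has a state-minimal
nondeterministic acceptor that is subatomic.
\end{abstract}

\section{Introduction}

Minimal deterministic automata have a transparent algebraic description.
Minimal \emph{nondeterministic finite automata (nfas)} are much harder to
understand: they need not be unique, and finding them is
PSPACE-hard~\cite{jr93}. This has led to the study of better behaved
classes, such as residual~\cite{dlt01} and atomic~\cite{bt14} automata.
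Myers, Milius and Urbat~\cite{mmu21} investigated the larger class of
\emph{subatomic} nfas, in which no state distinguishes between
syntactically equivalent words. Their main result measures these acceptors
by actions of the syntactic monoid on finite semilattices:

\medskip\noindent\textbf{Theorem.} For a regular language $L$, two numbers
agree: the minimum size of a subatomic nfa for $L$, and the minimum degree
of a boolean representation of the syntactic monoid that extends the
canonical one.

\medskip\noindent
The only proof we know is the original one~\cite[Theorem~4.14]{mmu21}.
The subsequent paper~\cite{mu21} refers back to it and adds a related
characterization by commuting diagrams. Both arguments take place in a
category of deterministic automata over semilattices. They use the
morphisms of that category and a translation of its objects into nfas,
whose correctness is quoted.

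Here we prove the theorem directly. All that an extension $S$ of the
canonical representation has to supply is two elements $s_0,z\in S$ with
\[
  w\in L \iff s_0\cdot w\not\leq z .
\]
These can be written down at once, and they determine an nfa. A single
identity then shows both that this nfa accepts $L$ and that it is
subatomic.

The underlying constructions are known. Automata on join-irreducibles go
back to Arbib and Manes~\cite{am75} and include the canonical residual
automaton~\cite{dlt01}. The semilattice of languages accepted by sets of
states is used in~\cite{mmu21}, and is the boolean case of the stable
submodules in the theory of rational series~\cite{br11}. Our contribution
is a shorter route through these constructions;
Remark~\ref{rem:compare} lists the steps that are saved. The proof is
complete at the end of Section~\ref{S:main}. Section~\ref{S:app} reproves
two further results of~\cite{mmu21} and extends a third from cyclic groups
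to all finite groups.

\section{Preliminaries}

\noindent\emph{Semilattices.} By a \emph{semilattice} we mean a finite
poset $S$ in which every subset $X$, including the empty one, has a join
$\bigvee X$. \emph{Morphisms} preserve joins. An injective morphism $h$
reflects the order, since $h(s)\leq h(t)$ gives $h(s\vee t)=h(t)$. We call
$j\in S$ \emph{join-irreducible} if $j=\bigvee X$ forces $j\in X$, and
write $J(S)$ for the set of such elements. By definition, $J(S)$ is
contained in every set that generates $S$ under joins. Any other element
is a join of strictly smaller ones, so induction along the order gives
\[
  s=\bigvee J_s, \qquad\text{where}\qquad J_s=\{\,j\in J(S): j\leq s\,\}.
\]

\medskip\noindent\emph{Languages.} Throughout, $L\seq\Sigma^*$ is a regular
language. For $K\seq\Sigma^*$ put $u^{-1}K=\{w: uw\in K\}$. The unions of
\emph{left derivatives} $u^{-1}L$ form the semilattice $\SLD$. The finitely
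many \emph{two-sided derivatives} $x^{-1}Ly^{-1}=\{w: xwy\in L\}$ generate
the boolean algebra $\BLRD$. Words are \emph{syntactically equivalent},
$u\equiv_L v$, if they lie in the same two-sided derivatives. This is a
congruence, and its classes $[w]$ form the \emph{syntactic monoid}
$\syn{L}$. These classes are by definition the atoms of $\BLRD$, so $\BLRD$
consists of the unions of classes. Equivalently,
\begin{equation}\label{eq:blrd}
  K\in\BLRD \quad\text{iff}\quad
  u^{-1}K=v^{-1}K \ \text{ whenever } u\equiv_L v .
\end{equation}
For ``only if'' use $uy\equiv_L vy$; for ``if'' test membership of the
empty word $\eps$.

\medskip\noindent\emph{Automata.} An \emph{nfa} $N=(Q,\delta,I,F)$ has a
finite, possibly empty, set $Q$ of states, relations
$\delta_a\seq Q\times Q$ for $a\in\Sigma$, and sets $I,F\seq Q$ of initial
and final states. Let $\delta_w[X]$ be the set of states reached from
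$X\seq Q$ on input $w$, and put
\[
  L(N,X)=\{\,w: \delta_w[X]\cap F\neq\emptyset\,\}.
\]
We omit the braces when $X=\{q\}$. The nfa \emph{accepts} $L(N,I)$. An nfa
accepting $L$ is \emph{subatomic} if $L(N,q)\in\BLRD$ for all $q\in Q$.

\section{Boolean Representations and Subatomic NFAs}\label{S:main}

We use the notions of~\cite{mmu21}, writing representations as right
actions.

\begin{defn}
A \emph{boolean representation} of a monoid $M$ is a semilattice $S$ with a
right action of $M$ such that each map $s\mapsto s\cdot m$ preserves joins.
Its \emph{degree} is $|J(S)|$. It \emph{extends} a representation $S'$ if
there is an injective morphism $h\colon S'\to S$ with
$h(s\cdot m)=h(s)\cdot m$ for all $s\in S'$ and $m\in M$.
\end{defn}
For $M=\syn{L}$ we abbreviate $s\cdot[w]$ to $s\cdot w$. By
\eqref{eq:blrd}, any subset of $\BLRD$ that is closed under unions and left
derivatives is a representation of $\syn{L}$ via $K\cdot w=w^{-1}K$.

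\begin{defn}
The \emph{canonical representation} of $\syn{L}$ is $\SLD$ with this
action. The \emph{nondeterministic syntactic complexity} $\nmu$ is the
minimum degree of its extensions.
\end{defn}

\begin{theorem}\label{thm:main}
For every $k\geq 0$, the following are equivalent:
\begin{enumerate}
\item[\textup{(1)}] Some subatomic nfa with at most $k$ states accepts $L$.
\item[\textup{(2)}] The canonical representation has an extension of degree
  at most $k$.
\item[\textup{(3)}] There are a boolean representation $S$ of $\syn{L}$ of
  degree at most $k$ and elements $s_0,z\in S$ such that
  $L=\{\,w: s_0\cdot w\not\leq z\,\}$.
\end{enumerate}
In particular, $\nmu$ is the minimum size of a subatomic nfa for $L$.
\end{theorem}

\begin{proof}
\emph{(1)$\Rightarrow$(2).} Given such an nfa $N$, let
$S=\{L(N,X): X\seq Q\}$. This is the semilattice of all unions of the
languages $L(N,q)$, so $|J(S)|\leq k$. It contains $L=L(N,I)$, and it is
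closed under left derivatives because $w^{-1}L(N,X)=L(N,\delta_w[X])$.
Hence $\SLD\seq S$, and the inclusion commutes with derivatives. Since $N$
is subatomic, $S\seq\BLRD$, so $S$ is a representation of $\syn{L}$.

\medskip\noindent
\emph{(2)$\Rightarrow$(3).} Let $h\colon\SLD\to S$ be the embedding, and put
\[
  Z=\bigcup_{v\notin L}v^{-1}L,\qquad s_0=h(L),\qquad z=h(Z).
\]
If $w\notin L$, then $w^{-1}L\seq Z$. If $w\in L$, then $\eps$ lies in
$w^{-1}L$ but not in $Z$. As $h$ preserves and reflects the order, $w\in L$
iff $s_0\cdot w=h(w^{-1}L)\not\leq z$.

\medskip\noindent
\emph{(3)$\Rightarrow$(1).} Define an nfa $N$ by
\[
  Q=J(S),\qquad \delta_a[q]=J_{q\cdot a},\qquad I=J_{s_0},\qquad
  F=Q\setminus J_z .
\]
For every $X\seq Q$ and $a\in\Sigma$ we have
$\bigvee\delta_a[X]=\bigvee_{q\in X}q\cdot a=(\bigvee X)\cdot a$. Applying
this letter by letter gives $\bigvee\delta_w[X]=(\bigvee X)\cdot w$. A set
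of states meets $F$ iff its join is not below $z$, so
\begin{equation}\label{eq:key}
  \textstyle L(N,X)=\{\,w: (\bigvee X)\cdot w\not\leq z\,\}.
\end{equation}
Taking $X=I$ shows that $N$ accepts $L$. Taking $X=\{q\}$ shows that $N$ is
subatomic, since $q\cdot w$ depends only on $[w]$.\qed
\end{proof}

\begin{rem}\label{rem:compare}
To turn a representation into an nfa, the proof in~\cite{mmu21} proceeds as
follows.
\begin{enumerate}
\item[(a)] It regards $\SLD$ as a $\JSL$-dfa, that is, a deterministic
  automaton in the category of semilattices.
\item[(b)] It extends the final-state morphism to $S$, using that the
  two-element semilattice is an injective object.
\item[(c)] It deduces that $S$ accepts $L$, because morphisms of
  $\JSL$-dfas preserve accepted languages.
\item[(d)] It passes to the nfa of join-irreducibles. Here it needs that
  this nfa is equivalent to the $\JSL$-dfa state by state, which is not
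  proved there; see~\cite[Remark~3.4]{mmu21} and~\cite[Section~2]{mu21}.
\end{enumerate}
We arrive at the same nfa, for a suitable choice in (b). However, no
intermediate automaton is built. The formula for $Z$ replaces (a)--(c), and
\eqref{eq:key} replaces (d) and yields subatomicity as well.

In the other direction, \cite{mmu21} obtains our semilattice $S$ as the
simple quotient of the subset automaton, located inside a final
$\JSL$-automaton, and checks on generators of $\BLRD$ that $\syn{L}$ acts
on it. We need only its definition and \eqref{eq:blrd}.
\end{rem}

\section{Applications}\label{S:app}

\subsection{Unrestricted nfas}

Let $\ns$ be the minimum size of an arbitrary nfa for $L$. The syntactic
congruence enters the proof of Theorem~\ref{thm:main} only in the last
sentence of (1)$\Rightarrow$(2) and the last sentence of
(3)$\Rightarrow$(1). Deleting these two sentences
proves~\cite[Theorem~4.7]{mmu21}:

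\begin{corollary}
The number $\ns$ is the minimum degree of a boolean representation of
$\Sigma^*$ that extends $\SLD$.
\end{corollary}

\subsection{Recognizing subatomic nfas}

Write $\rev{(-)}$ for the reversal of words, languages and nfas, and
$\rsc{N}$ for the reachable part of the subset automaton of $N$. The next
criterion appears in~\cite{myers20} and in~\cite[Theorem~4.13]{mmu21},
where it is derived from a duality for transition semirings. It also
follows from \eqref{eq:blrd}, by an argument in the spirit of the
treatments of atomic nfas in~\cite{bt14,ggv19}.

\begin{theorem}
Let $N$ be an nfa for $L$, and let $T$ be the transition monoid of
$\rsc{\rev{N}}$. Then $N$ is subatomic iff $T\cong\syn{\rev{L}}$.
\end{theorem}

\begin{proof}
The states of $\rsc{\rev{N}}$ are the sets $F_y=\{q: y\in L(N,q)\}$, and
the input $\rev{u}$ sends $F_y$ to $F_{uy}$. So $\rev{u}$ and $\rev{v}$
induce the same element of $T$ iff $u^{-1}L(N,q)=v^{-1}L(N,q)$ for all $q$.
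Since $\rsc{\rev{N}}$ accepts $\rev{L}$, there is a surjective monoid
morphism $T\to\syn{\rev{L}}$ sending the map induced by a word to the class
of that word. Now $u\equiv_L v$ iff $\rev{u}\equiv_{\rev{L}}\rev{v}$, so by
\eqref{eq:blrd} this morphism is injective iff $N$ is subatomic. As $T$ is
finite, it is injective iff the two monoids are isomorphic.\qed
\end{proof}

\subsection{Group languages}

Condition (3) is convenient because it does not ask for an embedding of
$\SLD$. We use it to remove the hypothesis that the group is cyclic
from~\cite[Theorem~5.2]{mmu21}, a result that builds on the unary case
of~\cite{jmr91}. The proof combines two standard devices: passing to a
subgroup of a finite monoid~\cite{pin20}, and summing over a kernel.

\begin{theorem}\label{thm:group}
If $G=\syn{L}$ is a group, then $\ns=\nmu$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives $\ns\leq\nmu$. For the converse, let
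$N=(Q,\delta,I,F)$ be any nfa for $L$. We verify condition (3) with
$k=|Q|$.

\medskip\noindent(a) The pairs $(\delta_w,[w])$ for $w\in\Sigma^*$ form a
finite monoid $T$, with product induced by concatenation. Choose an
idempotent $e\in T$ for which $H=eTe$ is smallest. Every $t\in H$ has an
idempotent power $f\in H$. Then $fTf\seq H$, so $fTf=H$ by minimality, and
$f=e$ because both are the unit of $H$. Hence $H$ is a group. The second
component of $e$ is idempotent in $G$ and thus equals $1$, so the
projection $H\to G$ is a surjective group morphism. Its fibres $H_g$ are
the cosets of the kernel and satisfy $H_gH_{g'}=H_{gg'}$.

\medskip\noindent(b) For $X\seq Q$ and $g\in G$, put
\[
  X\cdot g=\bigcup_{(r,g)\in H}r[X].
\]
These maps preserve unions, and $(X\cdot g)\cdot g'=X\cdot(gg')$ by (a).
Therefore $S=\{X\cdot 1: X\seq Q\}$ is closed under unions and under the
maps, and $1$ fixes each of its elements. So $S$ is a boolean
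representation of $G$. It is generated by the sets $\{q\}\cdot 1$ and hence
has degree at most $|Q|$.

\medskip\noindent(c) Let $s_0=I\cdot 1$, and let $z$ be the union of all
members of $S$ that are disjoint from $F$. The set $s_0\cdot[w]=I\cdot[w]$
is the union of a nonempty family of sets $\delta_v[I]$ with $v\equiv_L w$.
Each of these meets $F$ iff $w\in L$. Thus $s_0\cdot[w]\not\seq z$ iff
$w\in L$.\qed
\end{proof}

\section{Conclusion and Future Work}

The correspondence between subatomic nfas and boolean representations comes
down to the formula for $Z$ and the identity \eqref{eq:key}. The
intermediate condition (3) also gives a practical way to bound $\nmu$ from
above.

Theorem~\ref{thm:group} raises the question of which syntactic monoids
force $\ns=\nmu$. Commutativity and aperiodicity do not suffice, even
together: the two measures differ for
$\{a^n: n\neq 5\}$~\cite[Example~4.16]{mmu21}. Inverse monoids would be a
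natural class to examine next.

\end{document}
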